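\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\ms}{\mathrm s}
\newcommand{\ma}{\mathrm a}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{Ran}

\begin{document}
\title{Synchronized layers and their Hopf bifurcations in delay-coupled RD systems: A convexity approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A delay in the exchange between two reactors can make a stationary transition layer oscillate. For six kinds of delayed coupling between singularly perturbed reaction--diffusion (RD) systems, Wu and Yi [arXiv:2610.39304] found sufficient conditions for Turing instability, for delay-independent stability, and for Hopf bifurcation to in-phase or anti-phase breathers. We give a short proof of their theorem that treats the six couplings at once. In the singular limit, imaginary eigenvalues correspond to the intersections of a fixed curve with a circle, and the squared height of this curve is a convex function of its abscissa. Hence the first critical eigenvalues are simple and cross transversally whenever the curve enters the open disc. This replaces the case-by-case analysis, and it determines the Hopf regions exactly.
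\end{abstract}

\section{Introduction}
Since the work of Turing \cite{Tu}, reaction--diffusion (RD) systems have served as the standard models of spatial patterns. Patterns with a sharp interface occur in the activator--inhibitor system
\begin{equation}\label{single}
\alpha u_t=\ep u_{xx}+\ep^{-1}f(u,v),\qquad v_t=dv_{xx}+g(u,v),\qquad x\in(0,1),
\end{equation}
where $0<\ep\ll1$. Here and below the boundary conditions are homogeneous Neumann. Mimura, Tabata and Hosono \cite{MTH} constructed a steady state $U=U(x,\ep)$ with one transition layer. Nishiura and Fujii \cite{NF} introduced the singular limit eigenvalue problem (SLEP) to decide its stability, and Nishiura and Mimura \cite{NM} showed that the layer starts to oscillate when $\alpha$ is lowered.

Two copies of \eqref{single} joined by a membrane were studied by Takaishi, Mimura and Nishiura \cite{TMN} and by Wu and Yi \cite{WY2}. Delayed exchange was considered for Lengyel--Epstein kinetics in \cite{JL,WY1}. In \cite{WY3}, Wu and Yi treated the general system
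\begin{equation}\label{sys}
\begin{cases}
\alpha\,\pa_tu_i=\ep\,\pa_x^2u_i+\ep^{-1}f(u_i,v_i)+k_1\bigl(L_1[u_{3-i}]-L_2[u_i]\bigr),\\[2pt]
\phantom{\alpha\,}\pa_tv_i=d\,\pa_x^2v_i+g(u_i,v_i)+k_2(v_{3-i}-v_i),
\end{cases}\qquad i=1,2,
\end{equation}
with $k_1,k_2>0$. Each of $L_1,L_2$ is either the identity or a delay operator, as follows.
\begin{enumerate}
\item[(i)] The discrete delay $u(x,t-\tau)$ is placed in both operators (Case 1), in $L_1$ only (Case 2), or in $L_2$ only (Case 3).
\item[(ii)] The distributed delay $\int_0^\infty\tau^{-1}e^{-s/\tau}u(x,t-s)\,ds$ is placed in both operators (Case 4), in $L_1$ only (Case 5), or in $L_2$ only (Case 6).
\end{enumerate}

\begin{definition}
The steady state $(U,U)$ of \eqref{sys} is the {\bf synchronized layered steady state}. Write $U_i=(u_i,v_i)$. A solution of minimal period $T$ that bifurcates from $(U,U)$ is an {\bf in-phase breather} if $U_1\equiv U_2$, and an {\bf anti-phase breather} if $U_1(x,t)\equiv U_2(x,t+T/2)$.
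\end{definition}

Our aim is a simpler proof of the main result of \cite{WY3}, which is stated there as Theorems 3.26 and 3.27. The original proof, the only one we know, separates the two kinds of delay. It locates the critical eigenvalues and checks transversality in several parameter ranges, using nine lemmas followed by six theorems, one for each case.

We use one geometric argument instead. The SLEP equation has the form $D(\la)=Z(\la\tau)$, where $D$ does not involve the delay. For both kinds of delay, $Z$ maps the imaginary axis into a circle with a real diameter, whose endpoints we call $\chi_0,\chi_1$. We show that the curve $D(i\omega)=r+iy$ has an equation $y^2=\Phi(r)$ with $\Phi$ \emph{convex}. Its intersections with the circle are therefore the zeros of the convex function
\[
\Psi(r)=\Phi(r)+(r-\chi_0)(r-\chi_1).
\]
The smallest zero gives the first critical delay. If $\Psi$ is negative somewhere, then $\Psi'<0$ at this zero, and this inequality is the transversality condition.

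As in \cite{WY3}, we assume that $\alpha>\alpha_0$. The constants $\alpha_0,k_2^*$ and the function $\xi$ are defined in Section 2. The results are the following (see Theorems \ref{th.regions} and \ref{th.main} and Corollary \ref{cor.select}).
\begin{enumerate}
\item {\bf Delay-independent stability.} Let $k_1>\xi(k_2)$. If the curve avoids the closed disc for both symmetric and asymmetric perturbations, then no delay destabilizes $(U,U)$. This happens in every case when $k_2<k_2^*$ and $k_1$ is small.
\item {\bf Turing instability.} If $k_1<\xi(k_2)$, then $(U,U)$ is unstable for every delay.
\item {\bf Delay-induced Hopf bifurcation.} For $k_1>\xi(k_2)$ we find exactly when a simple pair of SLEP eigenvalues crosses transversally at the first critical delay. The earlier of the symmetric and asymmetric crossings produces in-phase or anti-phase breathers, respectively.
\item {\bf Pattern selection for large $k_1$.} The first breathers are anti-phase in Cases 1, 2, 4 and in-phase in Cases 3, 6. In Case 5 the steady state stays stable.
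\end{enumerate}
Corollary \ref{cor.WY} verifies that our stability and Hopf regions contain those of \cite{WY3}.

Apart from the convexity of $\Phi$ and its use, the ingredients come from earlier work. The splitting into two modes is that of \cite{LE,TMN,WY3}, and the scalar reduction follows \cite{NF,NM}. For discrete delays, the rule that reads the crossing direction from the derivative of a modulus is classical \cite{CD,WM}; see \cite{GBQ} for a recent extension. Treating an exponential and a M\"obius function as two parametrizations of one circle is the idea of the Rekasius substitution \cite{Re}. The periodic solutions are constructed by the method of Crandall and Rabinowitz \cite{CR}, within a symmetry class as in \cite{GS}. From \cite{WY3} we keep the sign argument for Turing instability, the ordering of critical delays by frequency, and the large-$k_1$ asymptotics. The concavity of $s/(\eta^2+s)$, which enters our Lemma \ref{le.convex}, is used in \cite[Lemma 3.6]{WY3} to study the monotonicity of $|D(i\omega)|$. All these steps are proved below. The only results on layers that we quote concern the single undelayed system \eqref{single}.

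Section 2 introduces $D$ and proves the convexity. Section 3 treats the delayed system and proves the main theorems. Section 4 contains some remarks, and the Appendix states the quoted spectral facts.

\section{Preliminaries: the SLEP function without delay}
\subsection{The single reactor}
We make the standard assumptions of \cite{MTH,NF,NM,WY3}.
\begin{enumerate}
\item[$(H_1)$] $f$ and $g$ are smooth on an open subset of $\R^2$.
\item[$(H_2)$] The set $\{f=0\}$ is an S-shaped curve made of three graphs $u=h_-(v),h_0(v),h_+(v)$, with $h_-<h_0<h_+$ on $(\underline v,\overline v)$. The middle branch joins $h_-$ at $\underline v$ and $h_+$ at $\overline v$.
\item[$(H_3)$] $J(v)=\int_{h_-(v)}^{h_+(v)}f(u,v)\,du$ vanishes at some $v^*\in(\underline v,\overline v)$, and $J'(v^*)<0$.
\item[$(H_4)$] The two nullclines meet transversally in one or three points, and $v_-<v^*<v_+$. Here $v_\pm$ is the ordinate of the intersection on $h_\pm$; if there is none, we put $v_-=\underline v$ or $v_+=\overline v$.
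\item[$(H_5)$] $f_u<0$ on $\mathcal R_-=\{(h_-(v),v):v_-<v\le v^*\}$ and on $\mathcal R_+=\{(h_+(v),v):v^*\le v<v_+\}$.
\item[$(H_6)$] On $\mathcal R_\pm$ we have $\pm g>0$, $f_ug_v-f_vg_u>0$ and $g_v\le0$.
\end{enumerate}

\begin{theorem}[\cite{MTH,NF}]\label{th.exist}
There is $d_0>0$ such that, for $d>d_0$ and small $\ep>0$, system \eqref{single} has a family of one-layer steady states $U(\cdot,\ep)\in C^2([0,1];\R^2)$. They are uniformly bounded. As $\ep\to0$ they converge, locally uniformly away from a layer position $x^*\in(0,1)$, to a solution $U^\star$ of $f=0$, $dv_{xx}+g=0$.
\end{theorem}

We fix $d>d_0$ and this family. A superscript $\ep$ or $\star$ on a derivative of $f$ or $g$ means evaluation at $U(\cdot,\ep)$ or $U^\star$. Lemma \ref{le.known} in the Appendix provides constants $\rho>0$, $0<\gamma_0<\gamma_1<\cdots$ and $m_n\ge0$ with
\begin{equation}\label{ineq}
\rho<\sum_{n\ge0}\frac{m_n}{\gamma_n}<\infty .
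\end{equation}
(In \cite{WY3}, $\rho$ is written $\rho_0^*$.) Throughout the paper we assume that
\[
\alpha>\alpha_0:=\sum_{n\ge0}\frac{m_n}{\gamma_n^2}.
\]

\subsection{Convexity of the SLEP curve}
For $K\ge0$ and $\re\la>-\gamma_0$, put $\eta_n=\gamma_n+2K$ and
\[
D(\la)=D_K(\la):=\alpha\la-\rho+\sum_{n\ge0}\frac{m_n}{\eta_n+\la},\qquad r_0=r_0(K):=D_K(0).
\]
By \eqref{ineq}, $r_0(K)$ decreases strictly from $r_0(0)>0$ to $-\rho$. Let $k_2^*$ be its zero and let $\xi(k_2)=-r_0(k_2)/2$. In the quadrant $k_1,k_2>0$ define
\[
\Gamma_1=\{k_1<\xi(k_2)\},\qquad\Gamma_2=\{k_1>\xi(k_2)\}.
\]
These are the instability and stability regions of the undelayed coupled system \cite{WY2}. Finally, write $D(i\omega)=R(\omega)+iI(\omega)$ for $\omega\ge0$, with $R,I$ real.

\begin{lemma}\label{le.convex}
Let $K\ge0$.
\begin{enumerate}
\item $D$ takes no real value $\chi<r_0$ in the half-plane $\re\la\ge0$.
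\item $R$ decreases from $r_0$ to $-\rho$, with $R'(\omega)<0$ for $\omega>0$. The function $I$ increases strictly from $0$, with $I(\omega)\le\alpha\omega$ and $I(\omega)/\omega\to\alpha$ as $\omega\to\infty$.
\item Define $\Phi$ on $(-\rho,r_0]$ by $\Phi(R(\omega))=I(\omega)^2$. Then $\Phi$ is smooth, decreasing and convex. Moreover $\Phi(r_0)=0$, and $\Phi(r)\to\infty$ as $r\to-\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $D(\la)=\chi<r_0$ and $\re\la\ge0$, then $\la\ne0$ and
\[
\frac{\chi-r_0}{\la}=\alpha-\sum_n\frac{m_n}{\eta_n(\eta_n+\la)}.
\]
The real part of the left side is at most $0$. That of the right side is at least $\alpha-\alpha_0>0$, a contradiction.

2. With $s=\omega^2$ we have
\[
R=\sum_n\frac{m_n\eta_n}{\eta_n^2+s}-\rho,\qquad I=\omega Q(s),\qquad Q(s):=\alpha-\sum_n\frac{m_n}{\eta_n^2+s}.
\]
Since $Q(0)\ge\alpha-\alpha_0>0$ and $Q$ increases to $\alpha$, the claims follow.

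3. As a function of $s\ge0$, $R$ is smooth and convex with negative derivative. Hence $s$ is a smooth convex function of $R$. Each $s/(\eta_n^2+s)$ is concave, so $sQ$ is convex, and
\[
(sQ^2)''=2s(Q')^2+2Q\,(sQ)''\ge0 .
\]
Thus $I^2=sQ^2$ is increasing and convex in $s$, and so it is convex in $R$. The other claims follow from part 2.
\end{proof}

\section{The coupled RD system with delayed exchange}
All function spaces in $x$ are over $(0,1)$. We write $H^2_N$ for the functions in $H^2$ that satisfy the Neumann conditions, $H^{-1}$ for the dual of $H^1$, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing.

\medskip
{\bf Step 1 (Linearization and decomposition).}
A delay operator multiplies $e^{\la t}$ by $\theta(\la\tau)$, where
\[
\theta(\zeta)=e^{-\zeta}\quad\text{(Cases 1--3)},\qquad\theta(\zeta)=\frac1{1+\zeta},\ \ \re\zeta>-1\quad\text{(Cases 4--6)}.
\]
The value $\tau=0$ corresponds to no delay. The linearization of \eqref{sys} at $(U,U)$ commutes with the exchange of the reactors. It therefore splits into a symmetric mode $\sigma=\ms$, with perturbations $e^{\la t}(W,W)$, and an asymmetric mode $\sigma=\ma$, with perturbations $e^{\la t}(W,-W)$. We write $(j,\sigma)$ for mode $\sigma$ of Case $j$.

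For $W=(w,z)\in(H^2_N)^2$ and $\la,\chi\in\C$, set
\[
A^\ep(\la,\chi)W=\begin{pmatrix}(\alpha\la-\chi)w-\ep^{-1}(L^\ep w+f_v^\ep z)\\ -dz''+(\la+2K-g_v^\ep)z-g_u^\ep w\end{pmatrix},\qquad L^\ep=\ep^2\pa_x^2+f_u^\ep .
\]
The eigenvalue problem of mode $\sigma$ is
\begin{equation}\label{EP}
A_\sigma(\la,\tau)W:=A^\ep\bigl(\la,Z(\la\tau)\bigr)W=0 .
\end{equation}
Here $K=0$ for $\sigma=\ms$ and $K=k_2$ for $\sigma=\ma$, and $Z$ is given in Table \ref{tab}. Note that $|Z(\zeta)|\le2k_1$ for $\re\zeta\ge0$.

\begin{table}[ht]
\centering
\begin{tabular}{llcccccc}
\toprule
&Case&1&2&3&4&5&6\\
\midrule
$\sigma=\ms$&$Z/k_1$&$0$&$\theta-1$&$1-\theta$&$0$&$\theta-1$&$1-\theta$\\
$\chi_0=0$&$\chi_1/k_1$&$0$&$-2$&$2$&$0$&$-1$&$1$\\
\midrule
$\sigma=\ma$&$Z/k_1$&$-2\theta$&$-1-\theta$&$-1-\theta$&$-2\theta$&$-1-\theta$&$-1-\theta$\\
$\chi_0=-2k_1$&$\chi_1/k_1$&$2$&$0$&$0$&$0$&$-1$&$-1$\\
\bottomrule
\end{tabular}
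\caption{The coupling term $Z$ and the real points $\chi_0,\chi_1$ of its circle.}\label{tab}
\end{table}

As in \cite{WY3}, stability is decided by these eigenvalues; see \cite{He,Wu} for the principle of linearized stability. Thus $(U,U)$ is \emph{stable} if neither mode has an eigenvalue with $\re\la\ge0$, and \emph{unstable} if some mode has one with $\re\la>0$. An eigenvalue of a mode is \emph{simple} if the kernel of $A_\sigma$ is spanned by one vector $\phi$ and $(\pa_\la A_\sigma)\phi\notin\ran A_\sigma$.

\medskip
{\bf Step 2 (The delay circle).}
Let $\chi_0=Z(0)$. Let $\chi_1$ be the value of $Z$ at $\theta=-1$ in Cases 1--3, and at $\theta=0$ in Cases 4--6. Put $c=(\chi_0+\chi_1)/2$. Since $(1+i\nu)^{-1}=\frac12(1+e^{-2i\arctan\nu})$, we have
\begin{equation}\label{circle}
Z(i\nu)=c+(\chi_0-c)e^{-i\beta(\nu)},\qquad
\beta(\nu)=\begin{cases}\nu&\text{in Cases 1--3},\\2\arctan\nu&\text{in Cases 4--6}.\end{cases}
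\end{equation}
So, as $\nu$ increases from $0$, the point $Z(i\nu)$ moves clockwise from $\chi_0$ on a circle with center $c$.

In the modes $(1,\ms)$, $(4,\ms)$ and $(5,\ms)$ it never enters the open upper half-plane. We call these three modes \emph{passive}. In every other mode, its first passage through the upper half-plane covers the open upper semicircle from left to right. This passage takes place for $\beta\in(\pi,2\pi)$ in mode $(2,\ms)$, and for $\beta\in(0,\pi)$ otherwise.

\medskip
{\bf Step 3 (SLEP reduction).}
We treat $\chi$ as an independent variable, so the delay plays no role in this step. We use the notation $\rho_\ep,\varphi^\ep,\Pi^\ep,\mu,b_1^\ep,b_2^\ep,P$ of Lemma \ref{le.known}, and put $e^\ep=(\varphi^\ep/\sqrt\ep,0)$.

\begin{proposition}\label{pr.slep}
Fix $K\ge0$ and $k_1>0$.
\begin{enumerate}
\item Let $\mathcal O$ be open with compact closure in $\{\re\la>-\gamma_0\}\times\C$. For small $\ep$ there are holomorphic maps $E^\ep:\mathcal O\to\C$ and $\phi^\ep:\mathcal O\to(H_N^2)^2\setminus\{0\}$ such that
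\begin{equation}\label{schur}
A^\ep\phi^\ep=E^\ep e^\ep,\qquad\{W:A^\ep W\in\C e^\ep\}=\C\phi^\ep .
\end{equation}
The function $E^\ep$ is real for real arguments, and $E^\ep(\la,\chi)\to D(\la)-\chi$ uniformly on $\mathcal O$ as $\ep\to0$.
\item There is $\Lambda>0$ such that, for all small $\ep$, the operator $A^\ep(\la,\chi)$ is injective and $|D(\la)|>2k_1$ whenever $\re\la\ge0$, $|\la|\ge\Lambda$ and $|\chi|\le2k_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both parts $\re(\alpha\la-\chi)$ is bounded below. So for small $\ep$ the operator $G^\ep=(L^\ep-\ep(\alpha\la-\chi))^{-1}\Pi^\ep$, with the inverse taken on $\ran\Pi^\ep$, has norm at most $2/\mu$ on $L^2$. Hence $B^\ep=g_u^\ep G^\ep f_v^\ep-g_v^\ep$ is uniformly bounded on $L^2$. Put
\[
T^\ep=-d\pa_x^2+\la+2K+B^\ep:H^1\to H^{-1}.
\]
Applying $\Pi^\ep$ to the first component of $A^\ep$, we see that $A^\ep(w,z)\in\C e^\ep$ if and only if, for some $\zeta\in\C$,
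\[
w=\zeta\varphi^\ep/\sqrt\ep-G^\ep f_v^\ep z,\qquad T^\ep z=\zeta b_2^\ep .
\]
Wherever $T^\ep$ is invertible, let $\phi^\ep$ be the solution with $\zeta=1$. It lies in $(H^2_N)^2$ because $b_2^\ep\in L^2$, and it is holomorphic in $(\la,\chi)$. Taking the $\varphi^\ep$-component gives \eqref{schur} with
\begin{equation}\label{E}
E^\ep=\alpha\la-\chi-\rho_\ep+\langle b_1^\ep,(T^\ep)^{-1}b_2^\ep\rangle .
\end{equation}
It remains to control $(T^\ep)^{-1}$.

1. On $\mathcal O$ we have $G^\ep=(L^\ep)^{-1}\Pi^\ep+O(\ep)$ in operator norm. Lemma \ref{le.known} and Theorem \ref{th.exist} then give $B^\ep z\to Pz$ in $L^2$ for each $z\in H^1$. The convergence is uniform on the unit ball of $H^1$, which is totally bounded in $L^2$. Thus $T^\ep$ converges in norm, uniformly on $\mathcal O$, to $-d\pa_x^2+\la+2K+P$. This operator has eigenvalues $\eta_n+\la$, and its inverse is bounded on $\mathcal O$. Passing to the limit in \eqref{E} and expanding in its eigenfunctions, we obtain $D(\la)-\chi$.

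2. For $\re\la\ge0$,
\[
|\langle T^\ep z,\bar z\rangle|\ge\tfrac1{\sqrt2}\bigl(d\|z'\|_{L^2}^2+|\la|\,\|z\|_{L^2}^2\bigr)-C\|z\|_{L^2}^2,
\]
with $C$ independent of $\ep,\la,\chi$. By the Lax--Milgram theorem, $(T^\ep)^{-1}$ exists and is uniformly bounded for large $|\la|$. So $E^\ep-\alpha\la$ is uniformly bounded there, and so is $D-\alpha\la$. By \eqref{schur}, $A^\ep$ is injective where $E^\ep\ne0$.
\end{proof}

For a given mode, let $\mathcal D=\{\re\la\ge0,\ |\la|\le\Lambda\}$, choose $\mathcal O\supset\mathcal D\times\{|\chi|\le2k_1\}$, and define
\[
\F^\ep(\la,\tau)=E^\ep\bigl(\la,Z(\la\tau)\bigr),\qquad\F^*(\la,\tau)=D(\la)-Z(\la\tau).
\]
The eigenvalues of \eqref{EP} with $\re\la\ge0$ are exactly the zeros of $\F^\ep(\cdot,\tau)$ in $\mathcal D$. By the Cauchy estimates for $E^\ep$,
\begin{equation}\label{conv}
\F^\ep\to\F^*\quad\text{in $C^1$ on a neighborhood of $\mathcal D\times[0,T]$, for every $T<\infty$.}
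\end{equation}
At a zero of $\F^\ep$, \eqref{schur} shows that $\ker A_\sigma=\C\phi^\ep$ and $e^\ep\notin\ran A_\sigma$. Differentiating $A_\sigma\phi^\ep=\F^\ep e^\ep$ there, we obtain for $\dot\la\in\C$ and $\dot\tau\in\R$
\begin{equation}\label{range}
(\dot\la\,\pa_\la A_\sigma+\dot\tau\,\pa_\tau A_\sigma)\phi^\ep\in\ran A_\sigma
\iff\dot\la\,\pa_\la\F^\ep+\dot\tau\,\pa_\tau\F^\ep=0 .
\end{equation}
In particular, simple zeros of $\F^\ep(\cdot,\tau)$ are simple eigenvalues.

\subsection{Analysis of the SLEP problem for both kinds of delay}
In this subsection $(k_1,k_2)\in\Gamma_2$. Then
\begin{equation}\label{start}
\chi_0<r_0
\end{equation}
in both modes: for $\sigma=\ms$ by \eqref{ineq}, and for $\sigma=\ma$ by the definition of $\Gamma_2$. Set
\[
\Psi(r)=\Phi(r)+(r-\chi_0)(r-\chi_1),\qquad-\rho<r<r_0 .
\]
By Lemma \ref{le.convex}, $\Psi$ is convex and tends to $\infty$ at $-\rho$. Also
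\begin{equation}\label{Psi}
\Psi(R(\omega))=|D(i\omega)-c|^2-(\chi_0-c)^2=|D(i\omega)|^2-(\chi_0+\chi_1)R(\omega)+\chi_0\chi_1 .
\end{equation}

\begin{definition}
A mode is of {\bf type S} if it is passive or if $\Psi>0$ on $(-\rho,r_0)$. It is of {\bf type H} if it is not passive and $\Psi<0$ somewhere. Its {\bf first critical delay} $\tau^*=\tau_\sigma^*$ is the infimum of the $\tau\ge0$ for which $\F^*(\cdot,\tau)$ has a zero on the imaginary axis, with $\inf\varnothing=\infty$.
\end{definition}

\begin{lemma}\label{le.cross}
For $0\le\tau<\tau^*$, the function $\F^*(\cdot,\tau)$ has no zero with $\re\la\ge0$. Moreover:
\begin{enumerate}
\item In type S, $\tau^*=\infty$.
\item In type H, $0<\tau^*<\infty$. The only zeros of $\F^*(\cdot,\tau^*)$ with $\re\la\ge0$ are $\pm i\omega^*$, where $R(\omega^*)$ is the smallest zero of $\Psi$. They are simple, and the branch $\la^*(\tau)$ of zeros through $i\omega^*$ satisfies $\re(\la^*)'(\tau^*)>0$.
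\end{enumerate}
\end{lemma}
\begin{proof}
Zeros with $\re\la\ge0$ satisfy $|\la|<\Lambda$. There are none at $\tau=0$, by \eqref{start} and Lemma \ref{le.convex}. For $\tau<\tau^*$ none lies on $\pa\mathcal D$, so the argument principle gives the first claim.

We have $\F^*(0,\tau)=r_0-\chi_0>0$. Hence the zeros on the imaginary axis are the pairs $\pm i\omega$ with $\omega>0$ and
\begin{equation}\label{hit}
D(i\omega)=Z(i\omega\tau).
\end{equation}
The left side lies in the open upper half-plane. So \eqref{hit} is impossible in a passive mode. In any other mode, by Step 2 and \eqref{Psi}, it holds for some $\tau>0$ exactly when $\Psi(R(\omega))=0$. This proves part 1.

Now consider type H. For a zero $r=R(\omega)$ of $\Psi$, the least delay satisfying \eqref{hit} is $\nu/\omega$, where $\nu>0$ is the first value at which $Z(i\nu)$ reaches the point of the upper semicircle above $r$. By Step 2, $\nu$ increases strictly with $r$, while $\omega$ decreases. So $\tau^*$ is positive and finite, and it is attained only at the smallest zero $r^*=R(\omega^*)$. There is no zero with $\re\la>0$ at $\tau^*$, since by Rouch\'e's theorem it would persist for slightly smaller $\tau$.

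The convex function $\Psi$ is negative at some point to the right of $r^*$. Therefore
\[
\Psi'(r^*)<0 .
\]
Differentiating \eqref{circle} gives $Z'(i\nu)=-\beta'(\nu)(Z(i\nu)-c)$, where $\beta'>0$. So at any solution of \eqref{hit} we have $\pa_\tau\F^*=i\omega\beta'\cdot(D-c)\ne0$ and
\[
-\frac{\pa_\la\F^*}{\pa_\tau\F^*}=\frac1{\omega\beta'}\,\frac{iD'(i\omega)}{D(i\omega)-c}+\frac{i\tau}\omega .
\]
Taking real parts and using \eqref{Psi}, we find
\begin{equation}\label{trans}
\re\Bigl(-\frac{\pa_\la\F^*}{\pa_\tau\F^*}\Bigr)=\frac1{\omega\beta'}\,\frac{d}{d\omega}\log|D(i\omega)-c|=\frac{\Psi'(R(\omega))\,R'(\omega)}{2\omega\beta'\cdot(\chi_0-c)^2}.
\end{equation}
This is positive at $(i\omega^*,\tau^*)$. Hence $\pa_\la\F^*\ne0$ there, and the reciprocal $(\la^*)'=-\pa_\tau\F^*/\pa_\la\F^*$ also has positive real part.
\end{proof}

We now pass to $\ep>0$, and then to the nonlinear system.

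\begin{lemma}\label{le.persist}
\begin{enumerate}
\item Let $0\le T<\tau^*$. For small $\ep$, the mode has no eigenvalue with $\re\la\ge0$ for any $\tau\in[0,T]$.
\item Let the mode be of type H. There are $\kappa>0$ and, for small $\ep$, numbers $\tau_H=\tau_H(\ep)\to\tau^*$ and $\omega_H=\omega_H(\ep)\to\omega^*$ such that the mode has a $C^1$ branch of simple eigenvalues $\la^\ep(\tau)$, $|\tau-\tau_H|\le\kappa$, with
\[
\la^\ep(\tau_H)=i\omega_H,\qquad\re(\la^\ep)'>0 .
\]
For $\tau\in[0,\tau_H]$, its only eigenvalues with $\re\la\ge0$ are $\pm i\omega_H$, at $\tau=\tau_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from \eqref{conv}, since $\F^*$ does not vanish on the compact set $\mathcal D\times[0,T]$.

For part 2, take small conjugate closed discs $B_\pm$ about $\pm i\omega^*$, and let $\mathcal J=[\tau^*-2\kappa,\tau^*+2\kappa]$. By Lemma \ref{le.cross} and compactness, we can choose $\kappa$ so that the following holds. For $\tau\in\mathcal J$, the only zero of $\F^*$ in $B_+$ is the simple interior zero $\la^*(\tau)$, and $\re(\la^*)'(\tau)>0$. On the part of $\mathcal D\times[0,\tau^*+2\kappa]$ outside $(B_+\cup B_-)\times\mathcal J$, the function $\F^*$ is bounded away from zero.

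By \eqref{conv}, $\F^\ep$ has no zero on the latter set. By Rouch\'e's theorem it has exactly one zero $\la^\ep(\tau)$ in $B_+$ for $\tau\in\mathcal J$, and this zero is simple. Since $(\la^\ep)'=-\pa_\tau\F^\ep/\pa_\la\F^\ep$, we have $\la^\ep\to\la^*$ in $C^1(\mathcal J)$. So $\re\la^\ep$ has positive derivative and a single zero $\tau_H(\ep)$, which tends to $\tau^*$. The zero in $B_-$ is $\overline{\la^\ep(\tau)}$.
\end{proof}

\begin{lemma}\label{le.hopf}
Let mode $\sigma$ and $\ep$ be as in part 2 of Lemma \ref{le.persist}. Suppose that the other mode has no eigenvalue on the imaginary axis at $\tau_H$. Then \eqref{sys} has a continuous family of periodic solutions, indexed by small $\delta>0$, with delays $\tau_\delta$ and minimal periods $T_\delta$. As $\delta\to0$, the solutions tend to $(U,U)$, $\tau_\delta\to\tau_H$ and $T_\delta\to2\pi/\omega_H$. They are in-phase breathers if $\sigma=\ms$, and anti-phase breathers if $\sigma=\ma$.
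\end{lemma}
\begin{proof}
We build the phase relation into the unknown. Put $\vartheta=0$ if $\sigma=\ms$ and $\vartheta=\pi$ if $\sigma=\ma$, and seek
\[
U_1=U+W(x,\omega t),\qquad U_2=U+W(x,\omega t+\vartheta),
\]
where $W$ is $\R^2$-valued and its time variable lies in $\mathbf T=\R/2\pi\mathbf Z$. The equations of the second reactor are then a time translate of those of the first. The latter read
\[
\mathcal L(\omega,\tau)W=N(W),
\]
where $N$ collects the superlinear terms of $(f/\ep,g)$ at $U$. The operator $\mathcal L$ acts on the $n$th Fourier coefficient as $A_\ms(in\omega,\tau)$ if $e^{in\vartheta}=1$, and as $A_\ma(in\omega,\tau)$ otherwise. We regard both sides as maps from
\[
\mathcal X=H^1(\mathbf T;L^2)\cap L^2(\mathbf T;H^2_N)\quad\text{to}\quad\mathcal Y=L^2(\mathbf T;L^2).
\]

Since $\mathcal X$ embeds in the continuous functions, $N$ is smooth near $0$, with $N(0)=0$ and $N'(0)=0$. The multipliers $\theta(in\omega\tau)$ are bounded, and their first derivatives in $(\omega,\tau)$ are $O(|n|)$ locally uniformly. By dominated convergence, $(W,\omega,\tau)\mapsto\mathcal L(\omega,\tau)W$ is therefore $C^1$. The embedding $\mathcal X\subset\mathcal Y$ is compact, so $\mathcal L$ is a compact perturbation of the isomorphism
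\[
\operatorname{diag}(\alpha\omega\pa_t-\ep\pa_x^2+1,\ \omega\pa_t-d\pa_x^2+1).
\]
Thus it is Fredholm of index zero. By hypothesis, its kernel at $(\omega_H,\tau_H)$ is the plane $\{\re(\zeta e^{it}\phi):\zeta\in\C\}$, where $\phi$ spans $\ker A_\sigma(i\omega_H,\tau_H)$. Let $\mathcal X_1$ be a closed complement of this plane.

Put $W_0=\re(e^{it}\phi)$. For $V\in\mathcal X_1$ consider the $C^1$ equation
\[
\mathcal L(\omega,\tau)(W_0+V)-\delta^{-1}N\bigl(\delta(W_0+V)\bigr)=0,
\]
whose second term is read as $0$ at $\delta=0$. It holds at $(\delta,V,\omega,\tau)=(0,0,\omega_H,\tau_H)$. Its derivative there in $(V,\omega,\tau)$ is
\[
(\dot V,\dot\omega,\dot\tau)\mapsto\mathcal L\dot V+\re\bigl(e^{it}(i\dot\omega\,\pa_\la A_\sigma+\dot\tau\,\pa_\tau A_\sigma)\phi\bigr),
\]
a Fredholm operator of index zero from $\mathcal X_1\times\R^2$ to $\mathcal Y$. If this expression vanishes, its first Fourier coefficient and \eqref{range} give $i\dot\omega=\dot\tau\,(\la^\ep)'(\tau_H)$. Taking real parts yields $\dot\tau=0$, and then $\dot\omega=0$ and $\dot V=0$. So the derivative is invertible, and the implicit function theorem provides $(V,\omega,\tau)$ as $C^1$ functions of $\delta$. For small $\delta>0$ the first Fourier coefficient of $W=\delta(W_0+V)$ is nonzero. Hence the solution has minimal period $2\pi/\omega$.
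\end{proof}

\subsection{Stability and Hopf bifurcations in the six cases}
We first express the types in terms of $(k_1,k_2)$. Define
\[
\K_0(K)=\frac12\inf_{\omega>0}|D_K(i\omega)|,\qquad
\K_\pm(K)=\inf\left\{\frac{|D_K(i\omega)|^2}{2|R(\omega)|}:\ \omega>0,\ \pm R(\omega)>0\right\}.
\]
The numbers $\K_0(K)$, $\K_-(K)$ and $\K_+(0)$ are finite, because $R\to-\rho$ and $r_0(0)>0$.

\begin{theorem}\label{th.regions}
Let $(k_1,k_2)\in\Gamma_2$.
\begin{enumerate}
\item The modes $(1,\ms)$, $(4,\ms)$, $(5,\ms)$ are of type S.
\item Put
\begin{gather*}
\K^{1,\ma}=\K_0(k_2),\qquad\K^{2,\ma}=\K^{3,\ma}=\K^{4,\ma}=\K_-(k_2),\\
\K^{2,\ms}=\K_-(0),\qquad\K^{3,\ms}=\K_+(0),\qquad\K^{6,\ms}=2\K_+(0).
\end{gather*}
Each of these seven modes is of type S if $k_1<\K^{j,\sigma}$. It is of type H if and only if $k_1>\K^{j,\sigma}$.
\item The modes $(5,\ma)$ and $(6,\ma)$ are of type H if and only if $|D(i\omega)|^2+3k_1R(\omega)+2k_1^2<0$ for some $\omega>0$. They are of type S if $k_1\ge\rho$, and also if $k_2\le k_2^*$ and $2k_1^2-3\rho k_1+\Phi(0)\ge0$.
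\item A mode that is not passive is of type H if $r_0<\chi_1$, and also if $-\rho<c<r_0$ and $\Phi(c)<(c-\chi_0)^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 holds by definition. By \eqref{Psi} and Table \ref{tab},
\[
\Psi(R)=\begin{cases}
|D|^2-4k_1^2&\text{for }(1,\ma),\\
|D|^2+2k_1R&\text{for }(2,\ms),(2,\ma),(3,\ma),(4,\ma),\\
|D|^2-2k_1R&\text{for }(3,\ms),\\
|D|^2-k_1R&\text{for }(6,\ms),\\
|D|^2+3k_1R+2k_1^2&\text{for }(5,\ma),(6,\ma).
\end{cases}
\]
This gives part 2 and the first claim of part 3. In the last two modes $\Psi(r)=\Phi(r)+(r+2k_1)(r+k_1)$, which is positive for $r\ge-k_1$. This covers every $r$ when $k_1\ge\rho$. If $k_2\le k_2^*$, then $r_0\ge0$, and for $-\rho<r<0$ we have $\Psi(r)>\Phi(0)-3\rho k_1+2k_1^2$. This proves part 3. Under the two conditions of part 4 we have, respectively, $\Psi<0$ near $r_0$ by \eqref{start}, and $\Psi(c)<0$.
\end{proof}

\begin{theorem}\label{th.main}
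Assume $(H_1)$--$(H_6)$, $d>d_0$ and $\alpha>\alpha_0$. In each of Cases 1--6 the following hold.
\begin{enumerate}
\item {\rm(Turing instability)} Let $(k_1,k_2)\in\Gamma_1$. For small $\ep$, the state $(U,U)$ is unstable for every $\tau\ge0$.
\item {\rm(Delay-independent stability)} Let $(k_1,k_2)\in\Gamma_2$, let both modes be of type S, and let $T<\infty$. For small $\ep$, the state $(U,U)$ is stable for every $\tau\in[0,T]$.
\item {\rm(Delay-induced Hopf bifurcation)} Let $(k_1,k_2)\in\Gamma_2$ and let mode $\sigma$ be of type H. For small $\ep$, a simple conjugate pair of eigenvalues of this mode crosses the imaginary axis transversally, from left to right, at a delay $\tau_H(\ep)\to\tau_\sigma^*>0$. The state $(U,U)$ is unstable for $\tau_H(\ep)<\tau<\tau_H(\ep)+\kappa$, for some $\kappa>0$.

Suppose also that the other mode $\sigma'$ is of type S or, more generally, that $\tau^*_\sigma<\tau^*_{\sigma'}$. Then $(U,U)$ is stable for $0\le\tau<\tau_H(\ep)$, and a family of periodic solutions bifurcates from it at $\tau_H(\ep)$. They are in-phase breathers if $\sigma=\ms$, and anti-phase breathers if $\sigma=\ma$.
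\end{enumerate}
\end{theorem}
\begin{proof}
1. In the asymmetric mode, $\F^\ep(0,\tau)=E^\ep(0,-2k_1)\to r_0(k_2)+2k_1<0$. On the other hand $D(\Lambda)>2k_1$, since $|D|>2k_1$ on $[\Lambda,\infty)$ and $D\to+\infty$ there. So for small $\ep$ we have $\F^\ep(0,\tau)<0<\F^\ep(\Lambda,\tau)$ for all $\tau\ge0$. The real function $\F^\ep(\cdot,\tau)$ therefore vanishes in $(0,\Lambda)$.

2. Both first critical delays are infinite by Lemma \ref{le.cross}. Apply part 1 of Lemma \ref{le.persist}.

3. The first paragraph follows from part 2 of Lemma \ref{le.persist}. For the second, choose $T\in(\tau_\sigma^*,\tau^*_{\sigma'})$. For small $\ep$ we have $\tau_H(\ep)<T$, and by part 1 of that lemma the mode $\sigma'$ has no eigenvalue with $\re\la\ge0$ for $\tau\le T$. This gives stability below $\tau_H(\ep)$, and Lemma \ref{le.hopf} gives the breathers.
\end{proof}

Theorem 3.27 of \cite{WY3} asserts these conclusions with the types S and H replaced by membership in regions $\Gamma_S^{j,\sigma}$ and $\Gamma_H^{j,\sigma}$, which are listed in Theorem 3.26 there. The next proof recalls their definitions in our notation.

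\begin{corollary}\label{cor.WY}
Within $\Gamma_2$, mode $(j,\sigma)$ is of type S on $\Gamma_S^{j,\sigma}$ and of type H on $\Gamma_H^{j,\sigma}$. Hence Theorems 3.26 and 3.27 of \cite{WY3} hold.
\end{corollary}
\begin{proof}
The regions are unions of the following pieces. The parts cited are those of Theorem \ref{th.regions}.

(i) For a passive mode, the stability region is everything and the Hopf region is empty. For the seven modes of part 2, the stability region lies in $\{k_1<\K_1^{j,\sigma}\}$, where $\K_1^{j,\sigma}$ is defined by the same infimum as our $\K^{j,\sigma}$. For $(5,\ma)$ and $(6,\ma)$, it consists of $\{k_1>\rho\}$ and of the points with $k_2\le k_2^*$ for which $k_1$ does not lie between two distinct real roots of $2k^2-3\rho k+\Phi(0)$. Parts 1--3 apply.

(ii) The nonempty Hopf regions for $j\le3$, and one piece for $(4,\ma)$, require $k_1>\K_1^{j,\sigma}$ or $k_1>\K_2^{j,\sigma}$, with a second threshold $\K_2^{j,\sigma}\ge\K_1^{j,\sigma}$. Part 2 applies, and shows that one may take $\K_2^{j,\sigma}=\K_1^{j,\sigma}$.

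(iii) For $(4,\ma)$, $(5,\ma)$ and $(6,\ma)$, another piece is $\{\chi_0<-\rho<\chi_1,\ k_2>M(k_1)\}$, with $M(k_1)$ sufficiently large. Since $r_0(k_2)\to-\rho$ as $k_2\to\infty$, part 4 applies.

(iv) The last pieces are $\{c>-\rho,\ k_2>\widetilde\zeta(k_1)\}$ for these three modes, and $\{k_1>\widehat k_1^*\}$ for $(6,\ms)$. When $-\rho<c<r_0$, define $\tau_1,\tau_2>0$ by $R(1/\tau_1)=c$ and $I(1/\tau_2)=c-\chi_0$. The thresholds $\widetilde\zeta(k_1)$ and $\widehat k_1^*$ are the least values of $k_2$ and $k_1$, respectively, beyond which one always has $r_0\le c$ or $\tau_2<\tau_1$. The first alternative gives $r_0<\chi_1$. The second gives $\Phi(c)=I(1/\tau_1)^2<(c-\chi_0)^2$, because $I$ is increasing. Part 4 applies to both.
\end{proof}

Finally we recover the selection rules of \cite[Section 1 and Remark 3.28]{WY3}. Those in which one mode is of type H and the other of type S are already contained in Theorem \ref{th.main}.

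\begin{corollary}\label{cor.select}
Fix $k_2>0$.
\begin{enumerate}
\item If $k_2<k_2^*$, then $\min\{\K_0(0),\K_0(k_2)\}>0$. For $k_1$ below this number, both modes are of type S in every case.
\item If $k_2>k_2^*$, the asymmetric mode is of type H for all $k_1>\xi(k_2)$ in Cases 1--4, and for $\xi(k_2)<k_1<2\xi(k_2)$ in Cases 5 and 6.
\item For large $k_1$, the first bifurcation produces anti-phase breathers in Cases 1, 2, 4 and in-phase breathers in Cases 3, 6. In Case 5 both modes are of type S.
\end{enumerate}
\end{corollary}
\begin{proof}
1. If $r_0>0$, then $|D(i\omega)|$ has a positive minimum on $[0,\infty)$ by Lemma \ref{le.convex}. All the circles lie in $\{|\chi|\le2k_1\}$, so $\Psi>0$ when $2k_1$ is below this minimum.

2. In these ranges $\chi_0<r_0=-2\xi(k_2)<\chi_1$.

3. In Cases 1, 4, 5 and 6 this is immediate from Theorems \ref{th.regions} and \ref{th.main}. In Cases 2 and 3 all modes are of type H for large $k_1$, and we must compare their first critical delays. The modes $(2,\ma)$ and $(3,\ma)$ coincide.

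In all these modes $|D(i\omega^*)|^2=2k_1|R(\omega^*)|=O(k_1)$. With $\nu^*=\omega^*\tau^*$, \eqref{hit} gives $Z(i\nu^*)/k_1\to0$ as $k_1\to\infty$. By Table \ref{tab} and the ranges of $\beta$ in Step 2,
\[
\nu^*\to2\pi\ \text{ for }(2,\ms),\qquad\nu^*\to\pi\ \text{ for }(2,\ma),\qquad\nu^*\to0\ \text{ for }(3,\ms).
\]
In the first two modes, any fixed $\omega$ with $R(\omega)<0$ satisfies $\Psi(R(\omega))<0$ for large $k_1$. So $\omega^*\to\infty$, and $|D|^2=2k_1|R|$ gives $\alpha\omega^*\sim\sqrt{2\rho k_1}$. Their first critical delays are thus asymptotic to $2\pi\alpha/\sqrt{2\rho k_1}$ and $\pi\alpha/\sqrt{2\rho k_1}$.

In the third mode, the imaginary part of \eqref{hit} reads $k_1\sin\nu^*=I(\omega^*)\le\alpha\omega^*$. So $k_1\tau^*\le\alpha\nu^*/\sin\nu^*\to\alpha$. Hence, for large $k_1$, we have $\tau_\ma^*<\tau_\ms^*$ in Case 2 and $\tau_\ms^*<\tau_\ma^*$ in Case 3.
\end{proof}

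\section{Concluding remarks}
The kinetics and the inhibitor coupling determine a curve, the activator coupling determines a circle, and one convex function describes how they meet. We close with three comments.
\begin{enumerate}
\item In $\Gamma_2$, a mode is of neither type only if $\Psi\ge0$ and $\Psi$ has a double zero. The curve is then tangent to the circle, and \eqref{trans} shows that there is no transversal crossing. So type H is necessary as well as sufficient for a transversal crossing in the SLEP equation. In \cite[Section 4.1]{WY3}, transversality at the first critical delay was observed numerically beyond the regions treated there. Lemma \ref{le.cross} proves it, with tangency as the only exception.
\item The modes $(2,\ma)$, $(3,\ma)$ and $(4,\ma)$ have the same curve and the same circle. This explains the coincidence of their thresholds noted in \cite{WY3}. Likewise $\K^{6,\ms}=2\K^{3,\ms}$, because the circle of $(6,\ms)$ is that of $(3,\ms)$ scaled by $1/2$.
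\item Gamma kernels of higher order do not map the imaginary axis into a circle, so the argument does not cover them. Like the theorems of \cite{WY3}, ours do not determine the direction of the bifurcation or the stability of the breathers.
\end{enumerate}

\section{Appendix}
The following facts about the single system \eqref{single} are due to Nishiura and Fujii \cite{NF} and to Nishiura and Mimura \cite[Lemmas 2.1--2.3 and Appendix]{NM}. They are also the starting point of \cite{WY3}.

\begin{lemma}[\cite{NF,NM}]\label{le.known}
Assume $(H_1)$--$(H_6)$, and let $U(\cdot,\ep)$ be the family of Theorem \ref{th.exist}.
\begin{enumerate}
\item The principal Neumann eigenvalue of $L^\ep=\ep^2\pa_x^2+f_u^\ep$ is $\ep\rho_\ep$, where $\rho_\ep\to\rho>0$ as $\ep\to0$. All other eigenvalues are at most $-\mu$, with $\mu>0$ independent of $\ep$.
\item Let $\varphi^\ep$ be the positive principal eigenfunction with $\|\varphi^\ep\|_{L^2}=1$, and let $\Pi^\ep$ be the orthogonal projection onto its orthogonal complement. For each $z\in L^\infty$,
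\[
(L^\ep)^{-1}\Pi^\ep(f_v^\ep z)\to f_v^\star z/f_u^\star\quad\text{in }L^2 .
\]
\item There are constants $c_1^*,c_2^*>0$ such that, in $H^{-1}$,
\[
b_1^\ep:=-f_v^\ep\varphi^\ep/\sqrt\ep\to c_1^*\delta_{x^*},\qquad b_2^\ep:=g_u^\ep\varphi^\ep/\sqrt\ep\to c_2^*\delta_{x^*},
\]
where $\delta_{x^*}$ is the Dirac mass at $x^*$.
\item The function $P=g_u^\star f_v^\star/f_u^\star-g_v^\star$ is bounded and has a positive infimum. Let $(\gamma_n,\psi_n)_{n\ge0}$ be the real, $L^2$-orthonormal Neumann eigenpairs of $-d\pa_x^2+P$, and put $m_n=c_1^*c_2^*\psi_n(x^*)^2$. Then \eqref{ineq} holds.
\end{enumerate}
\end{lemma}

{\small
\begin{thebibliography}{99}
\bibitem{CD} K. Cooke, P. van den Driessche, On zeroes of some transcendental equations, Funkcial. Ekvac. 29 (1986) 77--90.
\bibitem{CR} M. Crandall, P. Rabinowitz, The Hopf bifurcation theorem in infinite dimensions, Arch. Rational Mech. Anal. 67 (1977) 53--72.
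\bibitem{GS} M. Golubitsky, I. Stewart, Hopf bifurcation in the presence of symmetry, Arch. Rational Mech. Anal. 87 (1985) 107--165.
\bibitem{GBQ} S. Gumussoy, Y. Bouzidi, A. Quadrat, Generalized crossing direction analysis for retarded delay systems: From the imaginary axis to arbitrary vertical lines, arXiv:2612.14223 (2026).
\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{JL} L. Ji, Q. Li, Turing pattern formation in coupled reaction-diffusion system with distributed delays, J. Chem. Phys. 123 (2005) 094509.
\bibitem{LE} I. Lengyel, I. Epstein, Diffusion-induced instability in chemically reacting systems: Steady-state multiplicity, oscillation, and chaos, Chaos 1 (1991) 69--76.
\bibitem{MTH} M. Mimura, M. Tabata, Y. Hosono, Multiple solutions of two-point boundary value problems of Neumann type with a small parameter, SIAM J. Math. Anal. 11 (1980) 613--631.
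\bibitem{NF} Y. Nishiura, H. Fujii, Stability of singularly perturbed solutions to systems of reaction-diffusion equations, SIAM J. Math. Anal. 18 (1987) 1726--1770.
\bibitem{NM} Y. Nishiura, M. Mimura, Layer oscillations in reaction-diffusion systems, SIAM J. Appl. Math. 49 (1989) 481--514.
\bibitem{Re} Z. Rekasius, A stability test for systems with delays, Proc. Joint Automatic Control Conference, San Francisco, 1980.
\bibitem{TMN} T. Takaishi, M. Mimura, Y. Nishiura, Pattern formation in coupled reaction-diffusion systems, Japan J. Indust. Appl. Math. 12 (1995) 385--424.
\bibitem{Tu} A. Turing, The chemical basis of morphogenesis, Philos. Trans. R. Soc. Lond. B 237 (1952) 37--72.
\bibitem{WM} K. Walton, J. Marshall, Direct method for TDS stability analysis, IEE Proc. D 134 (1987) 101--107.
\bibitem{Wu} J. Wu, Theory and Applications of Partial Functional Differential Equations, Springer, 1996.
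\bibitem{WY1} Q. Wu, F. Yi, Spatiotemporal pattern formations in a two-layer coupled reaction-diffusion Lengyel--Epstein system, arXiv:2412.15531 (2024).
\bibitem{WY2} Q. Wu, F. Yi, Turing instability of synchronized layered steady states and ``breathing'' periodic solutions in membrane-coupled reaction-diffusion systems, Math. Ann. 395 (2026) 58.
\bibitem{WY3} Q. Wu, F. Yi, Stability and bifurcations of the synchronized layered steady states in membrane-coupled delayed RD systems: The SLEP approach, arXiv:2610.39304 (2026).
\end{thebibliography}
}
\end{document}
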